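\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Err}{\mathcal E}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{\bf A Hartogs Theorem for the Ricci Curvature\\ of Almost K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lohkamp showed that in dimension at least three the Euclidean metric can be changed inside a ball so that its Ricci curvature becomes negative there. We prove that this is impossible for metrics compatible with a symplectic form, although the corresponding change of scalar curvature is known to exist. The obstruction is a continuation theorem of Hartogs type: an almost K\"ahler structure with semidefinite Ricci tensor that is K\"ahler and Ricci-flat outside a strictly pseudoconvex hypersurface remains so across it. In dimension four, we show further that an asymptotically Euclidean almost K\"ahler end of nonpositive Ricci curvature is K\"ahler and Ricci-flat near infinity, for any positive rate of decay.
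\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the local flexibility of negative Ricci curvature on symplectic manifolds. Following the three-dimensional constructions of Gao--Yau \cite{GY} and Brooks \cite{Br}, Lohkamp \cite{Lo} proved that every manifold of dimension $d\ge 3$ has a complete metric of negative Ricci curvature. His basic building block is a metric on $\R^d$ that is Euclidean outside a ball and has $\Ric<0$ inside. Borrowing a word from \cite{Kim}, we call a metric on $\R^d$ a {\it Ricci island} if it is Euclidean outside a compact set and its Ricci tensor is nonpositive and not identically zero. {\it Scalar islands} are defined in the same way.

On a symplectic manifold $(M^{2n},\om)$, the natural metrics are the almost K\"ahler ones, for which $\om=g(J\cdot,\cdot)$ with $J$ an orthogonal almost complex structure. For scalar curvature, Lohkamp's method has been carried over to this class. Kang and Kim \cite{KK} constructed almost K\"ahler scalar islands on $\R^{2n}$, $n\geq 2$, and Kim \cite{Kim} used such islands to find a compatible metric of negative scalar curvature on every closed symplectic four-manifold. These works leave open whether an almost K\"ahler {\it Ricci} island exists, and we know of no earlier answer in any dimension $2n\ge4$. We shall prove that there is none (Corollary \ref{island}):
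\begin{quote}
{\it A metric on $\R^{2n}$ that is Euclidean outside a compact set, has $\Ric\le0$, and is compatible with some symplectic form is flat.}
\end{quote}

The K\"ahler case shows where the difficulty lies. There the Ricci form $\rho$ is closed. If it has compact support in $\R^{2n}$, then $\int\rho\wedge\om^{n-1}=0$, and even scalar islands are excluded. An almost K\"ahler metric still has a closed Chern--Ricci form, but this form is related to the Ricci tensor only up to terms in the Nijenhuis tensor $N$. Schematically,
\begin{equation}\label{schem}
\rho^{1,1}=\Ric^{1,1}+N*N\,,\qquad \rho^{0,2}=\operatorname{div}N\,.
\end{equation}
The quadratic term is what makes scalar islands possible. Table \ref{tab} summarizes the situation.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
 & Riemannian & almost K\"ahler & K\"ahler\\ \hline
scalar islands & yes & yes \cite{KK} & no\\
Ricci islands & yes \cite{Lo} & no (Corollary \ref{island}) & no
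\end{tabular}
\caption{Existence of islands on $\R^{2n}$, $n\ge2$.\label{tab}}
\end{table}

Our obstruction appears at the edge of the island. We pair $\rho$ with $dd^c e^{2\la\phi}\wedge\om^{n-2}$, where the level sets of $\phi$ are pseudoconvex and $\la$ is large. When $\Ric$ has a sign, this bounds a weighted $L^1$ norm of $\Ric$ essentially by the square of a weighted $L^2$ norm of $N$. Carleman estimates in turn bound $N$ by $\Ric$ in weighted $L^2$. Near the edge $|\Ric|^2$ is much smaller than $|\Ric|$, so the two bounds force both tensors to vanish, provided that no power of $\la$ is lost. Avoiding this loss is the main point. It requires using the better bound that the sign condition gives for the complex tangential components of $\Ric$.

The resulting continuation theorem (Theorem \ref{hartogs}) is local. It applies to $\Ric-\kappa g$ for any constant $\kappa$, with either sign, and it needs that sign only for sums of $m$ eigenvalues, where $m\le\max(2,2n-3)$. It yields an extension theorem for geodesic shells in all complex space forms (Theorem \ref{shell}). In dimension four, we can also replace compact support by an arbitrarily slow power decay, and conclude that the structure is K\"ahler and Ricci-flat near infinity (Theorem \ref{AE}). The examples in Section 4 show that neither the pseudoconvexity nor the condition $d\om=0$ can be dropped.

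We do not decide which closed symplectic manifolds carry a compatible metric of negative Ricci curvature. Our results show only that such metrics cannot be assembled from Ricci islands. The asymptotic theorem is proved only in dimension four.

\section{The Ricci Tensor of an Almost K\"ahler Metric}

We first make \eqref{schem} precise and derive the differential equations satisfied by $N$ and $\rho^{0,2}$. We then record the pointwise consequences of the sign condition. Throughout, all structures are smooth and $n\ge2$.

\subsection{Torsion and curvature}

Let $\nabla$ be the Levi-Civita connection of an almost K\"ahler manifold $(M^{2n},g,J,\om)$. Put $S_X=\frac12J\nabla_XJ$ and $D=\nabla-S$. The connection $D$ preserves $g$ and $J$. We extend tensors complex linearly and use local frames $e_1,\dots,e_n$ of $T^{1,0}M$ with $g(e_j,\bar e_k)=\delta_{jk}$.

It is a standard consequence of $d\om=0$ that the tensor $g(S_XY,Z)$ has only components of type $(3,0)$ and $(0,3)$, and that its cyclic sum vanishes \cite{AD,Ga}. Thus $S$ is determined by
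\begin{equation}\label{Nsym}
N_{\bar i\bar j\bar k}=g(S_{\bar e_i}\bar e_j,\bar e_k)=-N_{\bar i\bar k\bar j}\,,\qquad
N_{\bar i\bar j\bar k}+N_{\bar j\bar k\bar i}+N_{\bar k\bar i\bar j}=0\,.
\end{equation}
The torsion $T(X,Y)=S_YX-S_XY$ of $D$ is given by
\begin{equation}\label{tors}
T(e_j,\bar e_k)=0\,,\qquad T(\bar e_j,\bar e_k)=\sum_iN_{\bar i\bar j\bar k}\,e_i\,.
\end{equation}
So $N$ is a constant multiple of the Nijenhuis tensor, and the structure is K\"ahler on an open set exactly when $N=0$ there.

Let $R^D$ be the curvature of $D$. Its trace on $T^{1,0}M$,
$$F(X,Y)=\sum_jg(R^D(X,Y)e_j,\bar e_j)\,,$$
is a closed imaginary two-form, and $\rho=\ii F$ is the Chern--Ricci form. We also need the divergence
$$V_{\bar i\bar k}=\sum_jD_jN_{\bar i\bar k\bar j}\,.$$
We write $\equiv$ for equality up to a quadratic expression in $N$ and $\bar N$ with constant coefficients. The following identities are known in other notation (see \cite{AD}). We derive the form that we need.

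\begin{lem}\label{curv}
On an almost K\"ahler manifold,
\begin{equation}\label{ids}
F_{k\bar l}\equiv\Ric_{k\bar l}\,,\qquad
F_{\bar k\bar l}\equiv\sum_jD_jN_{\bar j\bar k\bar l}\,,\qquad
2V_{\bar i\bar k}\equiv\Ric_{\bar i\bar k}-F_{\bar i\bar k}\,.
\end{equation}
Moreover, with $R^D*N$ denoting a bilinear expression in $R^D$ and $N$,
\begin{equation}\label{lapN}
\sum_j(D_jD_{\bar j}+D_{\bar j}D_j)N_{\bar i\bar k\bar l}
=2D_{\bar l}V_{\bar i\bar k}-2D_{\bar k}V_{\bar i\bar l}+R^D*N\,.
\end{equation}
\end{lem}

\begin{proof}
The Riemann curvature is
$$R(X,Y)=R^D(X,Y)+(D_XS)_Y-(D_YS)_X+S_{T(X,Y)}+[S_X,S_Y]\,.$$
Write $R(X,Y,Z,U)=g(R(X,Y)Z,U)$. Since $R^D(X,Y)$ preserves types,
$$R_{l\bar i\bar j\bar k}\equiv D_lN_{\bar i\bar j\bar k}\,,\qquad
R_{li\bar j\bar k}\equiv0\,,\qquad
\sum_jR(X,Y,e_j,\bar e_j)\equiv F(X,Y)\,.$$
The first Bianchi identity now gives
$$\Ric_{k\bar l}=\sum_j(R_{jk\bar l\bar j}+R_{\bar jk\bar lj})\equiv\sum_jR_{k\bar lj\bar j}\equiv F_{k\bar l}\,.$$
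Pair symmetry gives $F_{\bar k\bar l}\equiv\sum_jR_{j\bar j\bar k\bar l}$, which is the second identity, and also
$$\Ric_{\bar i\bar k}=\sum_j(R_{j\bar i\bar k\bar j}+R_{j\bar k\bar i\bar j})\equiv V_{\bar i\bar k}+V_{\bar k\bar i}\,.$$
By \eqref{Nsym}, $V_{\bar i\bar k}-V_{\bar k\bar i}=-\sum_jD_jN_{\bar j\bar i\bar k}\equiv-F_{\bar i\bar k}$. This proves \eqref{ids}.

Next, apply the first Bianchi identity for $D$ to $\bar e_j,\bar e_k,\bar e_l$. By \eqref{tors}, its $(1,0)$ component reads
$$D_{\bar j}N_{\bar i\bar k\bar l}+D_{\bar k}N_{\bar i\bar l\bar j}+D_{\bar l}N_{\bar i\bar j\bar k}=0\,.$$
Apply $D_j$ and sum over $j$. Since $T(e_j,\bar e_k)=0$, exchanging a barred and an unbarred derivative produces only a term $R^D*N$, and \eqref{lapN} follows.
\end{proof}

\subsection{A closed two-form and its Lefschetz pairing}

Fix a real constant $\kappa$ and set
$$E=\Ric-\kappa g\,,\qquad \gamma=\rho-\kappa\om\,,\qquad \beta=\gamma^{0,2}\,.$$
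The form $\gamma$ is real and closed. By Lemma \ref{curv}, it vanishes on any open set where $N$ and $E$ vanish, and
\begin{equation}\label{gE}
\gamma_{k\bar l}\equiv\ii E_{k\bar l}\,,\qquad |V|\le C\,(|E|+|\beta|+|N|^2)\,.
\end{equation}
Evaluating $d\gamma=0$ on $(e_j,\bar e_k,\bar e_l)$, we find
\begin{equation}\label{dbeta}
e_j(\beta_{\bar k\bar l})=\bar e_k(\gamma_{j\bar l})-\bar e_l(\gamma_{j\bar k})+b*\gamma\,,
\end{equation}
where $b$ stands for the coefficients of the Lie brackets of the frame. It will matter that only the $j$-th row of $\gamma^{1,1}$ is differentiated on the right.

For a real function $f$, let $H_f$ be the matrix $f_{j\bar k}=(D_{\bar e_k}df)(e_j)$. It is Hermitian by \eqref{tors}. For Hermitian matrices $A$ and $B$, put
$$Q(A,B)=\tr A\,\tr B-\tr(AB)\,.$$
When a real symmetric tensor appears as an argument of $Q$, we mean the matrix of its components of type $(1,1)$.

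\begin{lem}\label{stokes}
For every real function $f$ of compact support,
$$\Big|\int_MQ(E,H_f)\Big|\le C\int_M\big(|N|^2|H_f|+|\beta|\,|N|\,|df|\big)\,,$$
where $C$ depends only on $n$.
\end{lem}

\begin{proof}
Let $\partial f$ be the $(1,0)$ part of $df$. The form $\sigma=-\ii d(\partial f)$ is real and exact. Computing $d$ with the connection $D$ and using \eqref{tors}, we obtain $\sigma_{j\bar k}=\ii f_{j\bar k}$ and $|\sigma^{0,2}|\le C|N||df|$.

The pairing $\gamma\wedge\sigma\wedge\om^{n-2}$ is diagonal for the Lefschetz decomposition of two-forms into multiples of $\om$, primitive forms of type $(1,1)$, and forms of type $(2,0)+(0,2)$ \cite{We}. Writing $\gamma_{j\bar k}=\ii G_{j\bar k}$, this gives
$$\gamma\wedge\sigma\wedge\frac{\om^{n-2}}{(n-2)!}
=\Big(Q(G,H_f)+O(|\beta||\sigma^{0,2}|)\Big)\frac{\om^n}{n!}\,.$$
The left side has integral zero by Stokes' theorem, and $G_{j\bar k}\equiv E_{j\bar k}$ by \eqref{gE}.
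\end{proof}

\subsection{Semidefinite Ricci tensors}

\begin{dfn}\label{semi}
We call $E$ {\it weakly semidefinite} if there are an integer $1\le m\le\max(2,2n-3)$ and a fixed choice of sign such that $P=\pm E$ has nonnegative trace on every real $m$-dimensional subspace of every tangent space.
\end{dfn}

The case $m=1$ means that $\Ric\le\kappa g$ everywhere or that $\Ric\ge\kappa g$ everywhere. Given a unitary frame, we put
$$\tau=\sum_{j\ge1}P_{j\bar j}\,,\qquad \tau'=\sum_{j\ge2}P_{j\bar j}\,,\qquad E'=(E_{j\bar l})_{j\ge2,\ l\ge1}\,.$$

\begin{lem}\label{point}
If $E$ is weakly semidefinite, then $\tau,\tau'\ge0$ and
$$|E|\le C\tau\,,\qquad |E'|^2\le C\tau\tau'\,,$$
where $C$ depends only on $n$.
\end{lem}

\begin{proof}
Suppose that a symmetric form on a space of dimension greater than $m$ has nonnegative trace on all $m$-planes. By averaging, its trace is nonnegative on the whole space and on all hyperplanes. Each eigenvalue is therefore at most the total trace, and so the norm of the form is at most a constant times that trace. This proves $|E|\le C\tau$.

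If $m=2$, the Hermitian matrix $(P_{j\bar l})$ is nonnegative, and the remaining claims follow from the Cauchy--Schwarz inequality.

Otherwise $m<2n-2$. Let $\Pi$ be the real subspace of dimension $2n-2$ determined by $e_2,\dots,e_n$. The first paragraph gives $\big|P|_\Pi\big|\le C\tau'$. Take unit vectors $X\in\Pi$ and $Y\perp\Pi$. Complete $X$ to an orthonormal $m$-frame in $\Pi$, and then replace $X$ by $(X+sY)/\sqrt{1+s^2}$. The trace on the new $m$-plane is nonnegative, so
$$0\le C\tau'(1+s^2)+2sP(X,Y)+s^2|P|\qquad\text{for all }s\in\R\,.$$
Taking the discriminant, $P(X,Y)^2\le C\tau'(C\tau'+|P|)$. Since $\tau'\le C|P|\le C\tau$, the bound on $E'$ follows.
\end{proof}

Let $\phi$ be a real function without critical points. We call a unitary frame {\it adapted} to $\phi$ if $e_j\phi=0$ for $j\ge2$. In an adapted frame,
$$\ell_\phi=\sum_{j\ge2}\phi_{j\bar j}$$
is the trace of the Levi form of the level sets of $\phi$. It is positive when the sublevel sets are strictly pseudoconvex.

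\begin{lem}\label{lower}
Suppose that $E$ is weakly semidefinite, that $|d\phi|$ and $\ell_\phi$ have positive lower bounds, and that $H_\phi$ is bounded. Then there is $c>0$ such that, in an adapted frame and for all large $\la$,
$$Q(P,H_{e^{2\la\phi}})\ge c\,\la\,e^{2\la\phi}(\la\tau'+\tau)\,.$$
\end{lem}

\begin{proof}
The matrix $e^{-2\la\phi}H_{e^{2\la\phi}}$ has entries $4\la^2(e_j\phi)(\bar e_k\phi)+2\la\phi_{j\bar k}$. All entries of $(P_{j\bar k})$ other than $P_{1\bar1}$ are $O(|E'|)$, and $P_{1\bar1}=\tau+O(|E'|)$. Hence
$$e^{-2\la\phi}Q(P,H_{e^{2\la\phi}})=4\la^2|e_1\phi|^2\tau'+2\la\,\ell_\phi\,\tau+O(\la|E'|)\,.$$
By Lemma \ref{point}, $|E'|\le C\la^{-1/2}(\la\tau'+\tau)$, so the last term can be absorbed.
\end{proof}

\section{Continuation of K\"ahler--Einstein Structures}

\subsection{Two weighted estimates}

The right sides of \eqref{lapN} and \eqref{dbeta} contain derivatives of quantities that we can control only in $L^2$. We therefore need weighted estimates with a negative norm on the right.

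Let $U'\Subset U\subset\R^{2n}$ be balls, and let an almost K\"ahler structure, a function $\phi$ without critical points and an adapted frame be given near $\bar U$. For $\la\ge1$, put
$$\|v\|_s=\Big\|\Big(\la^2-\sum_a\partial_a^2\Big)^{s/2}v\Big\|_{L^2(\R^{2n})}\,,\qquad \|v\|=\|v\|_0\,,$$
so that $\la\|v\|_{s-1}\le\|v\|_s$. With $\Delta$ the scalar Laplacian of $g$, define
$$\Delta_\la=e^{\la\phi}\Delta e^{-\la\phi}\,,\qquad Z_j=e^{\la\phi}e_je^{-\la\phi}=e_j-\la(e_j\phi)\,.$$

We quote the classical Carleman estimate \cite[Chapter VIII]{Ho}. If $\psi$ has no critical point on $\bar U$ and $\phi=e^{K\psi}-1$ with $K$ sufficiently large, then for all large $\la$,
\begin{equation}\label{carl}
\|w\|_2\le C\la^{1/2}\|\Delta_\la w\|\,,\qquad w\in C_c^\infty(U)\,.
\end{equation}
Part (i) of the next lemma is a well-known variant of this estimate (compare \cite{IP}). Part (ii) comes from the commutator argument familiar in the $L^2$ theory of $\bar\partial$ \cite{AV}, with the normal direction weighted differently from the others.

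\begin{lem}\label{weights}
The following hold for all large $\la$ and all $v\in C_c^\infty(U')$.
\begin{itemize}
\item[{\rm(i)}] If \eqref{carl} holds, then $\|v\|_1\le C\la^{1/2}\|\Delta_\la v\|_{-1}$.
\item[{\rm(ii)}] If $\ell_\phi>0$ on $\bar U$, then for $s=0$ and $s=-1$,
$$\|v\|_{s+1}\le C\la^{1/2}\sum_{j\ge2}\|Z_jv\|_s+C\|Z_1v\|_s\,.$$
\end{itemize}
The constants in {\rm(ii)} are uniform over $C^\infty$-compact families of data.
\end{lem}

\begin{proof}
We first prove (ii) for $s=0$ and any $w\in C_c^\infty(U)$. The formal adjoint $e_j^*$ equals $-\bar e_j$ plus a function, so
\begin{equation}\label{comm}
\|e_jw\|^2=\|e_j^*w\|^2+\operatorname{Re}\langle[e_j,\bar e_j]w,w\rangle+O(\|w\|^2)\,.
\end{equation}
Let $Y=\sum_{j\ge2}D_{\bar e_j}e_j=\sum_ky_ke_k$. By \eqref{tors}, $\sum_{j\ge2}[e_j,\bar e_j]=\bar Y-Y$. Since the frame is adapted, $Y\phi=-\ell_\phi$, and thus $Yw=\sum_ky_kZ_kw-\la\ell_\phi w$. Summing \eqref{comm} over $j\ge2$ gives
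\begin{align*}
\sum_{j\ge2}\|Z_jw\|^2&\ge-2\operatorname{Re}\langle Yw,w\rangle-C\|w\|^2\\
&\ge2\la\int\ell_\phi|w|^2-C\|w\|\sum_k\|Z_kw\|-C\|w\|^2\,.
\end{align*}
For large $\la$, it follows that
$$\la\|w\|\le C\la^{1/2}\sum_{j\ge2}\|Z_jw\|+C\|Z_1w\|\,.$$
Summing \eqref{comm} over all $j$ shows that
$$\|dw\|\le C\sum_j\|e_jw\|+C\|w\|\le C\sum_j\|Z_jw\|+C\la\|w\|\,.$$
These two inequalities give (ii) for $s=0$.

To lower the norms, choose $\zeta\in C_c^\infty(U)$ equal to one near $\bar U'$. Let $\Gamma=(\la^2-\sum_a\partial_a^2)^{-1/2}$ and $w=\zeta\Gamma v$. We use the commutator bounds of the pseudodifferential calculus in which $\la$ has order one, after cutting off all coefficients outside $\bar U$. The operator $[\zeta,\Gamma]$ has order $-2$, so $\|w\|_t\ge\frac12\|v\|_{t-1}$ for $t=1,2$ and large $\la$. If $A$ is a scalar differential operator of order $q$ in $(\partial,\la)$, then $[A,\zeta\Gamma]$ has order $q-2$, so
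$$\|Aw\|\le C\|Av\|_{-1}+C\|v\|_{q-2}\,.$$
Now apply \eqref{carl} and the case $s=0$ of (ii) to $w$. We obtain (i) and the case $s=-1$ of (ii), with additional terms $C\la^{1/2}\|v\|_0$ and $C\la^{1/2}\|v\|_{-1}$ respectively. Each is at most $C\la^{-1/2}$ times the left side and can be absorbed.
\end{proof}

\subsection{The local Hartogs theorem}

\begin{thm}\label{hartogs}
Let $(M^{2n},g,J,\om)$ be almost K\"ahler, $n\ge2$, and suppose that $\Ric-\kappa g$ is weakly semidefinite. Let $\psi$ be a real function near $p\in M$ with
$$\psi(p)=0\,,\qquad d\psi(p)\ne0\,,\qquad \ell_\psi(p)>0\,.$$
If the structure is K\"ahler with $\Ric=\kappa g$ on $\{\psi>0\}$, then the same is true on a neighborhood of $p$.
\end{thm}

\begin{proof}
Take coordinates $x$ centered at $p$, and put $\phi=e^{K(\psi-|x|^4)}-1$. For a small ball $U$ about $p$ and a large $K$, the estimate \eqref{carl} holds, $\phi$ has no critical point on $\bar U$, and $\ell_\phi>0$ there. Fix these choices, an adapted frame, and a smaller concentric ball $U'$.

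Let $B_r\subset U'$ be the ball of radius $r$ about $p$, and let $\chi\in C_c^\infty(B_r)$ be real and equal to one on $B_{r/2}$. The tensors $N,E,\gamma,V$ are supported in $\{\psi\le0\}$. In particular they vanish at $p$, so
$$\epsilon=\sup_{B_r}\,(|E|+|N|)$$
tends to zero with $r$. We assume $\epsilon\le1$. There is also $a=a(r)>0$ such that $\phi\le-a$ on $\{\psi\le0\}\setminus B_{r/2}$.

Below, $C$ is independent of both $r$ and $\la$. We write $\Err$ for any quantity bounded by $C_r\la^Ce^{-2a\la}$. Every term in which a derivative falls on $\chi$ contributes such a quantity. For a tensor $u$, write $\hat u=\chi e^{\la\phi}u$, and take norms componentwise in the frame. Put
$$I=\int\chi^2e^{2\la\phi}(\la\tau'+\tau)\,,\qquad \X=\|\hat E\|^2+\|\hat\beta\|^2\,.$$
We claim that for large $\la$,
\begin{align}
I&\le C\la\|\hat N\|^2+C\X+\Err\,,\label{A}\\
\la\|\hat N\|^2&\le C\X+\Err\,,\label{B}\\
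\X&\le C\epsilon\,\big(I+\la\|\hat N\|^2\big)+\Err\,.\label{Cc}
\end{align}

For \eqref{A}, apply Lemma \ref{stokes} to $f=\chi^2e^{2\la\phi}$ and use Lemma \ref{lower}. This gives
$$c\la I\le C\la^2\|\hat N\|^2+C\la\|\hat\beta\|\,\|\hat N\|+\Err\,,$$
which implies \eqref{A}.

For \eqref{B}, write \eqref{lapN} in the frame. It expresses the scalar Laplacian of each component of $N$ through first-order operators, with fixed smooth coefficients, applied to $V$ and $N$. After conjugation by $e^{\la\phi}$, such operators are bounded from $\|\cdot\|_0$ to $\|\cdot\|_{-1}$, uniformly in $\la$. Hence Lemma \ref{weights}(i) and \eqref{gE} give
$$\la\|\hat N\|^2\le C\|\Delta_\la\hat N\|_{-1}^2\le C\|\hat V\|^2+C\|\hat N\|^2+\Err\le C\X+C\|\hat N\|^2+\Err\,.$$
The term $C\|\hat N\|^2$ is absorbed for large $\la$.

For \eqref{Cc}, treat \eqref{dbeta} in the same way. For each $j$,
$$\|Z_j\hat\beta\|_{-1}^2\le C\sum_l\|\hat\gamma_{j\bar l}\|^2+C\la^{-2}\|\hat\gamma\|^2+\Err\,.$$
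Insert this in Lemma \ref{weights}(ii) with $s=-1$. The large factor $\la$ multiplies only the rows with $j\ge2$. Using \eqref{gE} and absorbing a term $C\la^{-1}\|\hat\beta\|^2$, we obtain
\begin{equation}\label{beta}
\|\hat\beta\|^2\le C\la\|\hat E'\|^2+C\|\hat E\|^2+C\epsilon^2\la\|\hat N\|^2+\Err\,.
\end{equation}
By Lemma \ref{point}, on $B_r$ we have
$$\la|E'|^2+|E|^2\le C\tau(\la\tau'+\tau)\le C\epsilon(\la\tau'+\tau)\,.$$
Together with \eqref{beta}, this proves \eqref{Cc}.

The three inequalities combine to give $\X\le C\epsilon\X+\Err$. Fix $r$ so small that $C\epsilon\le\frac12$. Then $\X$ and $\|\hat N\|^2$ are both bounded by $\Err$, so
$$\int_{B_{r/2}}e^{2\la(\phi+a)}\big(|E|^2+|N|^2\big)\le C_r\la^C\,.$$
Letting $\la\to\infty$, we see that $E$ and $N$ vanish on $B_{r/2}\cap\{\phi>-a\}$. This set is a neighborhood of $p$.
\end{proof}

\subsection{Extension from shells and the absence of islands}

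Let $X$ be $\C^n$, complex hyperbolic space or $\C P^n$, with a standard metric $g_X$ satisfying $\Ric=\kappa g_X$. Let $t$ be the distance from a point $o\in X$. By a {\it local isomorphism} we mean a map between manifolds of the same dimension that preserves both the metric and the symplectic form.

\begin{thm}\label{shell}
Let $M^{2n}$, $n\ge2$, be a complete almost K\"ahler manifold on which $\Ric-\kappa g$ is weakly semidefinite. Let $0<t_0<t_1$, with $t_1$ at most the injectivity radius of $X$. Then every local isomorphism from the shell $\{t_0<t<t_1\}\subset X$ to $M$ extends to a local isomorphism from the ball $\{t<t_1\}$.
\end{thm}

\begin{proof}
The given map sends radial geodesic segments to geodesics of $M$. Continuing these geodesics, which is possible by completeness, extends it to a smooth map $f$ on $\{0<t<t_1\}$. Let $s\ge0$ be the least number such that $f$ is a local isomorphism on $\{s<t<t_1\}$.

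Suppose that $s>0$. By continuity, $df$ is an isometry along the sphere $\{t=s\}$. So $f$ is a local diffeomorphism near this sphere, and we may pull back the almost K\"ahler structure of $M$. The pullback equals the standard structure for $t\ge s$, and hence agrees with it to all orders on the sphere. Geodesic balls of $X$ are round in the standard coordinates, so they are strictly pseudoconvex. By Theorem \ref{hartogs} and compactness of the sphere, the pullback is K\"ahler--Einstein on $\{s-\eta<t<t_1\}$ for some $\eta>0$.

An Einstein metric is real analytic in harmonic coordinates \cite{DK}, and so are its parallel tensors. The pullback therefore has the same constant holomorphic sectional curvature as $X$ throughout this larger shell. Along a radial geodesic and its image, Jacobi fields written in parallel unitary frames now satisfy the same equation, with the same data for $t>s$. Thus $df$ carries one parallel unitary frame to the other for $t>s-\eta$. This contradicts the choice of $s$, and so $s=0$.

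Since $f$ is a local isometry on the punctured ball, it has a limit $q$ at $o$. We can write $f(\exp_o t\xi)=\exp_q(tL\xi)$, where $L$ is a smooth map between the unit tangent spheres. Letting $t\to0$ shows that $L$ is a local isometry of round spheres, hence the restriction of a linear isometry. So $f=\exp_q\circ L\circ\exp_o^{-1}$ is smooth at $o$, and it is a local isomorphism there by continuity.
\end{proof}

\begin{cor}\label{island}
Let $M^{2n}$, $n\ge2$, be a complete connected almost K\"ahler manifold whose Ricci tensor is weakly semidefinite, for instance nonpositive. If an open subset of $M$ is isometric to the complement of a closed ball in Euclidean $\R^{2n}$, then $M$ is flat and K\"ahler. In particular, no Ricci island is compatible with any symplectic form.
\end{cor}

\begin{proof}
The form $\om$ is closed and coclosed, and it has constant length. On the Euclidean subset its components are harmonic functions, so $0=\frac12\Delta|\om|^2=|\nabla\om|^2$ there. After an orthogonal change of coordinates, the given isometry is thus a local isomorphism from the exterior of a ball in $\C^n$. By Theorem \ref{shell} with $t_1=\infty$, it extends to a local isomorphism $\C^n\to M$. A local isometry from a complete manifold to a connected one is surjective.
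\end{proof}

For $n=1$, islands are excluded by the Gauss--Bonnet theorem. Theorem \ref{shell} applies in the same way to the other space forms. For example, if an almost K\"ahler structure on $\C P^n$, $n\ge2$, equals the Fubini--Study structure near a hyperplane and satisfies $\Ric\le\kappa g$ everywhere, with $\kappa$ the Fubini--Study constant, then it is isomorphic to the Fubini--Study structure.

\subsection{Asymptotically Euclidean ends in dimension four}

When $n=2$, the tensor $V$ contains all the $(1,0)$ derivatives of $N$:
\begin{equation}\label{four}
D_2N_{\bar i\bar1\bar2}=V_{\bar i\bar1}\,,\qquad D_1N_{\bar i\bar1\bar2}=-V_{\bar i\bar2}\,.
\end{equation}
This allows the continuation to start at infinity. On $\{r>R_0\}\subset\C^2$, where $r=|z|$, we write $u=O(r^{-a})$ if $|\partial^ku|\le C_kr^{-a-k}$ for every $k\ge0$. We denote the standard structure by $(g_0,\om_0)$.

\begin{thm}\label{AE}
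Let $(g,\om)$ be an almost K\"ahler structure on $\{r>R_0\}\subset\C^2$ with
$$g-g_0=O(r^{-\delta})\,,\qquad \om-\om_0=O(r^{-\delta})$$
for some $\delta>0$. If $\Ric$ is weakly semidefinite, then the structure is K\"ahler and Ricci-flat for all sufficiently large $r$.
\end{thm}

\begin{proof}
Here $\kappa=0$ and $m\le2$, so the Hermitian matrix $(P_{j\bar k})$ is nonnegative. We first show that $N$, $E$ and $\gamma$ decay faster than every power. Suppose that
\begin{equation}\label{decay}
N=O(r^{-1-a})\,,\qquad E=O(r^{-2-a})\,,\qquad \gamma=O(r^{-2-a})
\end{equation}
for some $a\ge\delta$. This holds for $a=\delta$, and we shall improve $a$ to $a'=a+\delta/2$.

Let $L$ be an affine complex line at a large distance $R$ from the origin. Translating $L$ away from the origin and applying Stokes' theorem gives $\int_L\gamma=0$. Let $\xi$ be the constant unit vector of standard type $(1,0)$ along $L$, and let $\xi'=\xi+O(r^{-\delta})$ be its $(1,0)$ part for $J$. By \eqref{gE} and \eqref{decay},
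$$\gamma(\xi,\bar\xi)=\ii E(\xi',\bar\xi')+O(r^{-2-a-\delta})\,.$$
Hence the nonnegative function $P(\xi',\bar\xi')$ has integral at most $CR^{-a-\delta}$ over $L$.

For a point $x$ with $|x|=R$, take two orthogonal complex directions, each making the angle $\pi/4$ with $\C x$. The lines in these directions through points of $B(x,R/4)$ stay at distance at least $R/4$ from the origin. By Fubini's theorem, the mean of $\tau$ over $B(x,R/4)$ is at most $CR^{-2-a-\delta}$. The same then holds for $|E|$. Rescale this ball to unit size and use the interpolation inequality $\|u\|_{C^k}^2\le C\|u\|_{L^1}\|u\|_{C^{k'}}$, valid for $k'$ large in terms of $k$. With \eqref{decay}, this gives $E=O(r^{-2-a'})$. By \eqref{gE}, also $\gamma^{1,1}=O(r^{-2-a'})$.

We now use an elementary fact. If $u=O(r^{-c})$ for some $c>0$, and $\partial u/\partial z_j=O(r^{-1-c'})$ for $j=1,2$ and some $c'>0$, then $u=O(r^{-c'})$. To see this at a point $x$, apply the Cauchy--Pompeiu formula to $\bar u$ and its derivatives on the complex line through $x$ orthogonal to $x$.

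Choose a unitary frame that differs from the standard one by $O(r^{-\delta})$. Its brackets and connection coefficients are $O(r^{-1-\delta})$. Equation \eqref{dbeta} gives $\partial\beta_{\bar1\bar2}/\partial z_j=O(r^{-3-a'})$, so $\beta=O(r^{-2-a'})$. Then \eqref{ids} and \eqref{four} give $\partial N_{\bar i\bar1\bar2}/\partial z_j=O(r^{-2-a'})$, so $N=O(r^{-1-a'})$. By iteration, \eqref{decay} holds for every $a$.

We next repeat the proof of Theorem \ref{hartogs} with $\phi=\log r$. Let $\chi$ vanish for $r\le R$ and equal one for $r\ge2R$. With $\tau'$ taken in frames adapted to $\phi$, put
\begin{gather*}
\epsilon=\sup_{r\ge R}\,(r^2|E|+r|N|)\,,\qquad I=\int\chi^2r^{2\la-2}(\la\tau'+\tau)\,,\\
\|\hat N\|^2=\int\chi^2r^{2\la-2}|N|^2\,,\qquad \X=\int\chi^2r^{2\la}\big(|E|^2+|\beta|^2\big)\,.
\end{gather*}
All these integrals are finite, and $\epsilon\to0$ as $R\to\infty$. We claim that \eqref{A}--\eqref{Cc} hold with $C$ independent of large $R$ and $\la$, and with $\Err\le C_R\la^C(2R)^{2\la}$.

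The rapid decay allows us to use Lemma \ref{stokes} with $f=\chi^2r^{2\la}$. The functions $r|d\phi|$ and $r^2\ell_\phi$ tend to positive constants, and $r^2H_\phi$ is bounded. So Lemma \ref{lower} holds with an extra factor $r^{-2}$, and \eqref{A} follows as before.

For the other two inequalities, cover the end by balls $B_\nu=B(x_\nu,|x_\nu|/10)$ with bounded overlap. Take cutoffs $\chi_\nu$, supported in the concentric balls of half the radius, with $\sum\chi_\nu^2=1$ on $\{r\ge R\}$ and with scale-invariant bounds on their derivatives. After each $B_\nu$ is rescaled to unit size, Lemma \ref{weights}(ii) holds on it with uniform constants.

Apply the case $s=0$ to the components of $\chi_\nu\chi r^\la N$, using \eqref{four} and \eqref{gE}. Apply the case $s=-1$ to $\chi_\nu\chi r^\la\beta$, using \eqref{dbeta}. Derivatives of $\chi_\nu$ produce zeroth-order terms in $N$ and $\gamma$ respectively, of the same form as those already present. Square, sum over $\nu$, and then absorb these terms as before. The first application gives \eqref{B}. The second gives the analog of \eqref{beta}, and hence \eqref{Cc}.

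For $R$ large, we conclude that $\X+\|\hat N\|^2\le C_R\la^C(2R)^{2\la}$. Letting $\la\to\infty$ shows that $E$ and $N$ vanish for $r>2R$.
\end{proof}

The theorem applies to asymptotically locally Euclidean ends as well, by passing to a finite cover. In particular, an almost K\"ahler four-manifold with such an end cannot have negative Ricci curvature everywhere.

\section{Examples: The Role of the Hypotheses}

Continuation in Theorem \ref{hartogs} goes in only one direction, even for K\"ahler metrics. On $\C^n$, put $t=\log|z|^2$. Let $h(t)$ be smooth, with $h=0$ for $t\le0$ and $h',h''>0$ for $t>0$. Define $u>0$ by
$$u(t)^n=n\int_{-\infty}^te^{ns+h(s)}\,ds\,,$$
and let $\om=\ii\partial\bar\partial\Phi(t)$ with $\Phi'=u$. Relative to the flat metric, $\om$ has the eigenvalue $ue^{-t}$ with multiplicity $n-1$ and the eigenvalue $u'e^{-t}$ with multiplicity one. Their product is $e^h$, so the Ricci form is $-\ii\partial\bar\partial h$. This metric is flat on the unit ball and has negative Ricci curvature outside the closed ball. Thus the theorem fails when $\ell_\psi<0$.

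It also fails when $\ell_\psi=0$. Take a surface that is flat on one side of a curve and negatively curved on the other, and form its product with $\C^{n-1}$.

The sign condition cannot be weakened to a sign of the scalar curvature, which is the case $m=2n$ of the trace condition in Definition \ref{semi}. The scalar islands of \cite{KK} are counterexamples. Our argument does not cover $m=2n-1$, nor $m=2n-2$ when $n\ge3$.

Finally, the condition $d\om=0$ is essential. Applying the Gram--Schmidt process to the coordinate frame gives any of Lohkamp's islands on $\R^{2n}$ an orthogonal almost complex structure that is standard outside a compact set. So Corollary \ref{island} fails for almost Hermitian structures. For Theorem \ref{AE}, consider the Hermitian metric $g=e^{2v}g_0$ on $\C^2\setminus\{0\}$ with $v=r^{-5}$. Its Ricci tensor is
$$\Ric=-2(\nabla^2v-dv\otimes dv)-(\Delta v+2|dv|^2)\,g_0\,,$$
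where the derivatives are Euclidean. Up to errors of order $r^{-12}$, its radial eigenvalue is $-75\,r^{-7}$ and its three other eigenvalues are $-5\,r^{-7}$. This end is asymptotically Euclidean and has negative Ricci curvature for all large $r$.

\end{document}
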